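# Beyond two qubits: exact limits on entanglement at a given entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much entanglement, measured by the negativity, a qubit can share with a system of any finite dimension when their joint entropy is fixed. One family, built from two-qubit Werner states, is maximal for the linear entropy, the von Neumann entropy and every Rényi entropy of order at most two. This range of orders cannot be enlarged in general. The qubit-qutrit case proves a conjecture of Mendonça, Marchiolli and Hedemann. When both parties have three or more levels, we find the exact negativity-purity boundary over a range of negativities that grows without limit with the dimensions.

---

Quantum information protocols consume entanglement, and every real source supplies it together with some disorder. It is therefore natural to ask which combinations of the two are possible. White, James, Munro and Kwiat [1] displayed their photon-pair states on a plane of tangle against linear entropy, bounded by a curve of *maximal* states [2]. The two-qubit problem has also been solved at fixed spectrum [3] and for other pairs of measures [4]. The answer depends on the measures chosen [4,5]; for the negativity, the Werner states [6] are maximal.

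Much less is known for larger systems, although the question appears in a long-standing list of open problems [7]. The two ends of the boundary are understood: states of purity at most $1/(D-1)$ in total dimension $D$ are separable [8], and the mixed states with the greatest possible entanglement have been classified [9]. Between these ends there are upper bounds on the negativity in terms of the purity [10] or the spectrum [11]. Jiang, Qiu and Yu recently found the exact fixed-purity bound on the single most negative eigenvalue of the partial transpose, with the dimensions unrestricted [12]. To our knowledge, however, the complete boundary has not been established for any system beyond two qubits. For a qubit and a qutrit, Mendonça, Marchiolli and Hedemann [13], improving on Ref. [14], optimised over a restricted class of X-shaped density matrices and conjectured from numerical evidence that no state does better. Here we prove their conjecture and solve the problem for a qubit paired with any number of levels.

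We measure entanglement by the *negativity* $N=\|\rho^\Gamma\|_1-1$, where $\Gamma$ transposes the first party [15]. Unlike the tangle, it is readily computed in every dimension. We measure disorder by the Rényi entropies $S_\alpha=(1-\alpha)^{-1}\ln\mathrm{Tr}\rho^\alpha$, with $S_1$ the von Neumann entropy. Fixing $S_2$ is the same as fixing the purity $P=\mathrm{Tr}\rho^2$ or the linear entropy. We write $X_+$ for the positive part of a number or Hermitian operator $X$.

Consider a qubit and an $n$-level qudit, with $n\ge2$, and put $m=\lfloor n/2\rfloor$. Choose $k$ disjoint pairs of qudit levels, where $1\le k\le m$. Each pair forms a two-qubit block with the qubit. Let $\Pi_+$ project onto the $k$ singlets of these blocks, $\Pi_-$ onto their $3k$ triplet states, and $\Pi_0$ onto the remaining $2n-4k$ dimensions. We call
$$
\omega=x\,\Pi_++y\,\Pi_0+z\,\Pi_- \tag{1}
$$
a *block Werner state*. The only eigenvalue of $\omega^\Gamma$ that can be negative is $(3z-x)/2$, which occurs $k$ times, so $N(\omega)=k(x-3z)_+$. Our main result is the following.

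*Let $n\ge2$, $0<\alpha\le2$ and $0<N\le1$. Among all states on $\mathbb C^2\otimes\mathbb C^n$ with negativity $N$, the largest $S_\alpha$ is attained by a block Werner state. If $\alpha<2$, every maximiser is a block Werner state up to a unitary on the qudit.*

For $\alpha=2$ this gives the whole negativity-purity plane. A state with negativity $N\in(0,1]$ and purity $P\le1$ exists if and only if $P\ge\min_{1\le k\le m}P_k(N)$, where
$$
P_k(N)=\begin{cases}
\dfrac{N^2}{4k}+\dfrac{(2+N)^2}{4(2n-k)}, & N\le \dfrac{k}{n-k},\\[3mm]
\dfrac{N^2}{k}+\dfrac{(1-N)^2}{2n-4k}, & N> \dfrac{k}{n-k}.
\end{cases} \tag{2}
$$
For a qutrit only $k=1$ is available, and inverting Eq. (2) gives
$$
N_{\max}=\begin{cases}
\tfrac13\left(\sqrt{30P-5}-1\right), & \tfrac15\le P\le\tfrac38,\\[1mm]
\tfrac13\left(\sqrt{6P-2}+1\right), & \tfrac38\le P\le1,
\end{cases} \tag{3}
$$
which is the curve conjectured in Ref. [13]. For the von Neumann entropy and $N<1$, the boundary is
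$$
\begin{aligned}
S_1^{\max}&=\max_{1\le k\le m}\left[\ln\left(kt_k+2n-4k+3k/t_k\right)-N\ln t_k\right],\\
t_k&=\frac{(n-2k)N+\sqrt{(n-2k)^2N^2+3k^2(1-N^2)}}{k(1-N)} .
\end{aligned} \tag{4}
$$

The proof begins with the familiar step of passing from states to partially transposed projectors [3,12,16]. Write $\bar X=\mathbb 1\otimes\mathrm{Tr}_AX$, where $A$ is the qubit. The Pauli matrices of the qubit obey $\sigma_2X^\Gamma\sigma_2=\bar X-X$ [17] and $X+\sum_i\sigma_iX\sigma_i=2\bar X$. Hence
$$
N(\rho)=\max_Q\mathrm{Tr}(\rho W_Q),\qquad W_Q=2(Q-\bar Q)=Q-\sum_{i=1}^3\sigma_iQ\sigma_i , \tag{5}
$$
where $Q$ runs over projectors. If $Q$ has rank $k$, then
$$
W_Q\le1,\qquad \mathrm{Tr}\,W_Q=-2k,\qquad \mathrm{Tr}\,W_Q^2=4k . \tag{6}
$$
For $Q=\Pi_+$ the operator $W_Q$ is $W_k=\Pi_+-\Pi_-$.

The key fact is that these singlet projectors are extremal. *If $Q$ has rank $k\ge1$ and $\kappa=\min(k,m)$, then for every real $u$*
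$$
F_Q(u):=\mathrm{Tr}(W_Q+u)_+^2\ \le\ \mathrm{Tr}(W_\kappa+u)_+^2=:F_\kappa(u). \tag{7}
$$
The quantity $F_Q(0)$ appears, up to a factor, in the bounds of Ref. [12]. The exact boundary requires all $u$.

Two ranges of $u$ are simple. For $u\ge1$, Eq. (6) gives
$$
F_Q(u)\le\mathrm{Tr}(W_Q+u)^2=2nu^2-4k(u-1)\le2nu^2-4\kappa(u-1)=F_\kappa(u).
$$
For $u<0$ and $w\le1$ we have $(w+u)_+\le(1+u)_+w_+$. Since $F_\kappa(u)=\kappa(1+u)_+^2$ there, this range follows from the case $u=0$. We may thus assume $0\le u\le1$, where
$$
F_\kappa(u)=2nu^2+\kappa\Delta,\qquad \Delta=(1-u)(1+3u). \tag{8}
$$

We need a basis adapted to a given projector $R$. Let $\bar R^{-1}$ be the inverse of $\bar R$ on its support, which contains the range of $R$. Choose an orthonormal basis $\psi_a$ of that range with $\langle\psi_a|\bar R^{-1}|\psi_b\rangle=\ell_a\delta_{ab}$, and put $R_B=\mathrm{Tr}_AR$. Then
$$
\sum_a\ell_a=\operatorname{rank}R_B,\qquad \tfrac12\le\ell_a\le2 . \tag{9}
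$$
Indeed, the sum equals $\mathrm{Tr}(R_BR_B^{-1})$, and the lower bound holds because $R_B\le2$. For the upper bound, write $\psi_a=|0\rangle|e_0\rangle+|1\rangle|e_1\rangle$. Each $|e_i\rangle\langle e_i|\le R_B$, so $\langle e_i|R_B^{-1}|e_i\rangle\le1$.

Now put $\Psi_a=|\psi_a\rangle\langle\psi_a|$ and $g_a=(1-1/\ell_a)_+\in[0,\tfrac12]$. The vectors $\bar R^{-1/2}\psi_a/\sqrt{\ell_a}$ are orthonormal, so their projectors sum to at most $\mathbb 1$. Multiplying on both sides by $\bar R^{1/2}$ gives
$$
\bar R\ \ge\ \sum_a\ell_a^{-1}\Psi_a\ \ge\ \sum_a(1-g_a)\Psi_a . \tag{10}
$$

Next we split $Q$ into mutually orthogonal projectors, which we call pieces, and give each piece its own adapted basis and a number $s\in[0,1]$. Let $s_a$ be the number given to the piece containing $\psi_a$. Define
$$
M=\sum_{a=1}^k\left[(s_a+c_a)\Psi_a-s_a\bar\Psi_a\right],\qquad c_a=(1-s_a)g_a .
$$
Applying Eq. (10) to each piece shows that
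$$
M-\tfrac12W_Q=\sum_a(1-s_a)\left[\bar\Psi_a-(1-g_a)\Psi_a\right]\ge0 .
$$
By the monotonicity of eigenvalues, $F_Q(u)\le\mathrm{Tr}(2M+u)^2$.

To estimate this trace, note that $\mathrm{Tr}M=\sum_a(c_a-s_a)$. The overlaps $v_{ab}=\mathrm{Tr}(\Psi_a\bar\Psi_b)=\tfrac12\mathrm{Tr}(\bar\Psi_a\bar\Psi_b)$ are nonnegative, and
$$
\mathrm{Tr}M^2=\sum_a(s_a+c_a)^2-2\sum_{a,b}c_as_bv_{ab}.
$$
Discarding the terms with $a$ and $b$ in different pieces can only increase this. Within the piece $R$ containing $\psi_a$, Eq. (10) gives $\sum_bv_{ab}=\langle\psi_a|\bar R|\psi_a\rangle\ge1-g_a$. Therefore
$$
\mathrm{Tr}M^2\le\sum_a\left[(s_a+c_a)^2-2s_ac_a(1-g_a)\right]=\sum_a\left[s_a^2+(1-s_a^2)g_a^2\right],
$$
and we obtain
$$
\begin{aligned}
F_Q(u)&\le2nu^2+\sum_af(g_a,s_a),\\
f(g,s)&=4\left[s^2-us+u(1-s)g+(1-s^2)g^2\right].
\end{aligned} \tag{11}
$$
It remains to choose the pieces and their numbers so that the sum is at most $\kappa\Delta$.

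With one exception, it is enough to take $Q$ as a single piece with $s=u$. In that case
$$
f(g,u)=\Delta\,g(1+2g)-(1-u)^2g(1-2g)\ \le\ \Delta\,g(1+2g)\ \le\ \Delta , \tag{12}
$$
which settles $k\le m$. For larger $k$ we use $g_a(1+2g_a)\le(2\ell_a-1)/3$. This is clear when $\tfrac12\le\ell_a\le1$, since then $g_a=0$. When $\ell_a\ge1$, the right side exceeds the left by
$$
\frac{(1-2g_a)(1-3g_a^2)}{3(1-g_a)}\ge0 .
$$
By Eq. (9), the sum in Eq. (11) is thus at most $\Delta(2n-k)/3$. This is at most $m\Delta$ if $n=2m$ and $k\ge m$, or if $n=2m+1$ and $k\ge m+2$.

The exception is $n=2m+1$, $k=m+1$. For a qutrit it corresponds to states whose partial transpose has two negative eigenvalues, which X states never have [13]. Consider the linear map
$$
(\phi_0,\phi_1)\mapsto(\langle0|\otimes\mathbb 1)\phi_0+(\langle1|\otimes\mathbb 1)\phi_1\in\mathbb C^n
$$
on pairs of vectors in the range of $Q$. Since $2k>n$, it annihilates some nonzero pair. Let $R\le Q$ be a rank-two projector whose range contains both members of that pair. The range of $R_B$ is the image of all pairs from the range of $R$, so $\operatorname{rank}R_B\le3$.

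We take the pieces $R$, with $s=3u/4$, and $Q-R$, with $s=u$. By Eq. (12) the second contributes at most $(m-1)\Delta$. For the first, Eq. (9) gives $\ell_1+\ell_2\le3$. As $f$ is nondecreasing in $g$, we may raise these numbers until $\ell_1+\ell_2=3$ with both in $[1,2]$. Then
$$
\eta:=g_1+g_2=2-\frac3{\ell_1\ell_2}\in\left[\tfrac12,\tfrac23\right],\qquad g_1^2+g_2^2=\eta^2-\tfrac23(2\eta-1).
$$
So $f(g_1,s)+f(g_2,s)$ is convex in $\eta$ and is largest at an endpoint. With $s=3u/4$, its endpoint values are
$$
\Delta-\tfrac9{16}u^2\quad\left(\eta=\tfrac12\right),\qquad \Delta-\left(u-\tfrac13\right)^2\quad\left(\eta=\tfrac23\right). \tag{13}
$$
Neither exceeds $\Delta$, and Eq. (7) is proved.

We now convert Eq. (7) into a statement about entropy. Maximising $S_\alpha$ is the same as minimising $\mathrm{Tr}\,G(\rho)$, where $G(\lambda)=\mathrm{sgn}(\alpha-1)\lambda^\alpha/\alpha$, or $G(\lambda)=\lambda\ln\lambda-\lambda$ when $\alpha=1$. With $p=\alpha/(\alpha-1)$, the Legendre transform $H(\xi)=\sup_{\lambda\ge0}[\lambda\xi-G(\lambda)]$ is
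$$
H(\xi)=\begin{cases}
\xi_+^p/p, & 1<\alpha\le2,\\
e^\xi, & \alpha=1,\\
(-\xi)^p/|p|\quad(\xi<0), & 0<\alpha<1,
\end{cases}
$$
and is infinite for $\xi\ge0$ in the last case. For $\alpha=2$ we have $H(\xi)=\xi_+^2/2$. For $\alpha<2$, Taylor's formula gives
$$
H(\xi)=\tfrac12\int_{-\infty}^{\xi}(\xi-\tau)^2H'''(\tau)\,d\tau,\qquad H'''\ge0 . \tag{14}
$$
In every case $H$ is a positive mixture of the functions $(\xi-\tau)_+^2$. Equation (7) therefore implies
$$
\mathrm{Tr}\,H(\beta W_Q+\gamma)\le\mathrm{Tr}\,H(\beta W_\kappa+\gamma)\qquad(\beta>0). \tag{15}
$$
For $\alpha<1$ we require $\beta+\gamma<0$, which makes both sides finite because $W_Q\le1$.

Let $\rho$ have negativity $N\in(0,1)$, and let $Q$ attain the maximum in Eq. (5). Let $\omega_\kappa$ minimise $\mathrm{Tr}\,G(\omega)$ over states with $\mathrm{Tr}(\omega W_\kappa)=N$. This convex problem has a positive definite feasible point, so it has Lagrange multipliers $\beta,\gamma$, and
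$$
\omega_\kappa=H'(\beta W_\kappa+\gamma). \tag{16}
$$
This is a block Werner state with $\kappa(x-3z)=N$, so its negativity is $N$. Also $\beta>0$, since otherwise $x\le z$. Recall the Fenchel-Young inequality $\mathrm{Tr}\,G(\rho)\ge\mathrm{Tr}(\rho Y)-\mathrm{Tr}\,H(Y)$, in which equality holds exactly when $\rho=H'(Y)$. Together with Eq. (15) it yields
$$
\begin{aligned}
\mathrm{Tr}\,G(\rho)&\ge\beta N+\gamma-\mathrm{Tr}\,H(\beta W_Q+\gamma)\\
&\ge\beta N+\gamma-\mathrm{Tr}\,H(\beta W_\kappa+\gamma)=\mathrm{Tr}\,G(\omega_\kappa).
\end{aligned} \tag{17}
$$
Thus $S_\alpha(\rho)\le S_\alpha(\omega_\kappa)$, as claimed.

To treat $N=1$, note from Eq. (5) that $W_Q\psi=\psi$ forces $Q\psi=\psi$ and $Q\sigma_i\psi=0$. Orthonormal vectors $\psi_a$ in this eigenspace therefore satisfy $\langle\psi_a|\sigma_i|\psi_b\rangle=0$ for all $a,b,i$. Their qudit components are then mutually orthogonal with squared norm $\tfrac12$. After a unitary on the qudit, the $\psi_a$ are singlets on disjoint pairs of levels, so there are at most $m$ of them. A state with $N=1$ is supported on such an eigenspace. Hence $S_\alpha\le\ln m$, with equality only for the uniform mixture of $m$ singlets.

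For uniqueness, let $\rho$ be a maximiser with $\alpha<2$ and $N<1$, so that both steps in Eq. (17) are equalities. In terms of $u=(\gamma-\tau)/\beta$, the weight in Eq. (14) is strictly positive on an interval $(-1,u_0)$ with $u_0>0$. This is immediate for $\alpha\le1$. For $1<\alpha<2$ we take $u_0=\gamma/\beta$, which is positive because Eq. (16) would otherwise give $N=1$. So $F_Q=F_\kappa$ on this interval. As $F_Q''(u)/2$ counts the eigenvalues of $W_Q$ above $-u$, the eigenvalues $1$ and $0$ have multiplicities $\kappa$ and $2n-4\kappa$.

By the argument used for $N=1$, the projector $Q$ then contains $\kappa$ singlets and annihilates the corresponding triplets. If $k>\kappa=m$, then $n$ is odd and the rest of $Q$ lies in the two dimensions outside the blocks. There $W_Q$ has trace $-2(k-m)\ne0$, which contradicts the double eigenvalue $0$. Hence $W_Q=W_\kappa$ up to a unitary on the qudit. Equality in the first step of Eq. (17) now gives $\rho=\omega_\kappa$, completing the proof.

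The explicit boundaries follow from Eq. (16). For $\alpha=1$ we have $x:y:z=t:1:t^{-1}$, and solving $N=k(x-3z)$ for $t$ gives Eq. (4). For $\alpha=2$ we have $\omega_k\propto(W_k+u)_+$. If $u\ge1$, then $N=k(2-u)/(nu-k)\le k/(n-k)$, and $\omega_k^\Gamma$ has the two eigenvalues $-N/(2k)$ and $(2+N)/(4n-2k)$. This is the first line of Eq. (2). If $u<1$, then $z=0$ and $x=N/k$, which gives the second.

Every point on the allowed side of Eq. (2) is occupied. The function $\min_kP_k$ rises continuously from $1/(2n-1)$ to $1/m$, and mixtures of $m$ singlets have $N=1$ and any purity in $[1/m,1]$. So at each allowed point $(P,N)$ some state has purity $P$ and negativity at least $N$. Its unitary orbit is connected and contains a diagonal state, and therefore contains a state of negativity exactly $N$.

The restrictions on $\alpha$ are necessary. Regard a qubit and a qutrit as spins $\tfrac12$ and $1$, and let $\chi$ be the maximally mixed state of total spin $\tfrac12$. Since $\bar\chi=\mathbb 1/3$, its negativity is $\tfrac23$, and $\mathrm{Tr}\chi^\alpha=2^{1-\alpha}$. Block Werner states of this negativity have $x=\tfrac23+3z$ and $y=\tfrac16-3z$. For $\alpha\ge2$, their value of $\mathrm{Tr}\,\omega^\alpha$ increases with $z$ because $x\ge4y$, so
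$$
\min_\omega\frac{\mathrm{Tr}\,\omega^\alpha}{\mathrm{Tr}\chi^\alpha}=\tfrac12\left(\tfrac43\right)^\alpha+\left(\tfrac13\right)^\alpha .
$$
The right side is strictly convex and equals $1$ at $\alpha=1$ and $\alpha=2$. Thus $\chi$ is a second maximiser at $\alpha=2$, and it beats every block Werner state of the same negativity for all $\alpha>2$.

Part of the boundary can also be found when the local dimensions $d_A,d_B$ are both at least three. Put $D=d_Ad_B$. Applying the Cauchy-Schwarz inequality separately to the negative and the nonnegative eigenvalues of $\rho^\Gamma$, in the spirit of Ref. [10], gives for $N>0$
$$
P\ge\min_{1\le k<D}B_k,\qquad B_k=\frac{N^2}{4k}+\frac{(2+N)^2}{4(D-k)} . \tag{18}
$$
This ignores the positivity of $\rho$, and Eq. (2) shows that with a qubit it is not always attained. Without a qubit we have the following result. *The bound (18) is attained whenever $0<N\le2K/(D-2K)$, where $K=\lfloor d_A/3\rfloor\lfloor d_B/3\rfloor$. Moreover, for every $N_0$ it is attained for all $0<N\le N_0$ once $d_A$ and $d_B$ are both large enough.*

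To see this, let $k$ minimise $B_k$. By convexity in $k$, we have $k\le\lceil DN/(2+2N)\rceil$. Put $\lambda_-=N/(2k)$ and $\lambda_+=(2+N)/(2D-2k)$. The condition $B_k\le B_{k+1}$ reads
$$
\left(\frac{\lambda_-}{\lambda_+}\right)^2\le\left(1+\frac1k\right)\left(1+\frac1{D-k-1}\right).
$$
Hence $\lambda_+/(\lambda_++\lambda_-)\ge q/(2q+1)$ for any positive integer $q\le\min(k,D-k-1)$. It therefore suffices to find, for one such $q$, a rank-$k$ projector with $Q^\Gamma\le q/(2q+1)$. The operator $\lambda_+-(\lambda_++\lambda_-)Q^\Gamma$ is then a state with negativity $N$ and purity $B_k$. For $q=1$ and $k\le K$, we take $k$ maximally entangled vectors on disjoint $3\times3$ tiles of the product basis. Each has partial transpose at most $\tfrac13$, which proves the first statement.

The second statement needs denser tiles. For $r\ge q+2$, let $V\subset(\mathbb C^r)^{\otimes q(q+1)}$ be an irreducible representation of $U(r)$ whose Young diagram has $q+1$ rows of length $q$. On $\mathbb C^r\otimes V$, let $J$ be the sum of the swaps of the first factor with each of the others. This is a Jucys-Murphy element. Its eigenvalues are the contents (column minus row) of the boxes that can be added to the diagram [18], namely $q$ and $-q-1$. Each swap has positive partial transpose, so $J^\Gamma\ge0$, and $\mathrm{Tr}J=q(q+1)\dim V$. Thus $(q-J)/(2q+1)$ is a projector whose partial transpose is at most $q/(2q+1)$. Its rank is a fraction
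$$
\delta=\frac q{2q+1}\left(1-\frac{q+1}r\right)
$$
of the dimension of the tile.

Fix $q$ and $r$ with $\delta>N_0/(2+2N_0)$. Reserve three levels of the first party, and cover as much as possible of the remaining product basis with these tiles. Using some of them, together with a bounded number of $3\times3$ tiles in the reserved strip, we obtain every rank up to $(\delta-o(1))D$ as $d_A,d_B\to\infty$. For large dimensions this covers all the required $k\ge q$, while any $k<q$ is at most $K$ and has already been treated.

Our results set limits for noisy devices that are independent of how a state is prepared. Since $\mathrm{Tr}\,3^{W_\kappa}=2n$ for every $\kappa$, Eq. (15) and the Gibbs variational principle give, for all qubit-qudit states,
$$
S_1+N\ln3\le\ln2n . \tag{19}
$$
Equality holds for the states $3^{W_k}/(2n)$, which have $N=k/n$. Thus, in a register of any size, no unitary circuit can give one qubit a negativity with the rest exceeding the register's entropy deficit divided by $\ln3$, and this constant is optimal. The maximal states are also simple in structure. Their block label is classical, so they require only a two-qubit Werner source, such as that of Ref. [1], together with random routing and white noise.

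Two questions remain open. The first is the rest of the boundary when neither party is a qubit. The second is the boundary for the tangle, taken as the convex roof of the squared concurrence, which our argument does not give. It cannot be assembled from two-qubit blocks. Every vector in the support of $\chi$ has Schmidt weights $\tfrac23$ and $\tfrac13$, so $\chi$ has tangle $\tfrac89$ at purity $\tfrac12$. By contrast, the tangle of a two-qubit block mixed with a separate third level is at most the largest eigenvalue of the state [3], and so at most $1/\sqrt2$ at that purity. The maximal states for the tangle must therefore use the extra levels coherently, and their form is still unknown.

---

[1] A. G. White, D. F. V. James, W. J. Munro and P. G. Kwiat, Phys. Rev. A **65**, 012301 (2001).

[2] W. J. Munro, D. F. V. James, A. G. White and P. G. Kwiat, Phys. Rev. A **64**, 030302(R) (2001).

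[3] S. Ishizaka and T. Hiroshima, Phys. Rev. A **62**, 022310 (2000); F. Verstraete, K. Audenaert and B. De Moor, Phys. Rev. A **64**, 012316 (2001). The largest concurrence of a two-qubit state with eigenvalues $\lambda_1\ge\dots\ge\lambda_4$ is $(\lambda_1-\lambda_3-2\sqrt{\lambda_2\lambda_4})_+$.

[4] T.-C. Wei, K. Nemoto, P. M. Goldbart, P. G. Kwiat, W. J. Munro and F. Verstraete, Phys. Rev. A **67**, 022110 (2003).

[5] J. I. de Vicente, Phys. Rev. Lett. **133**, 050202 (2024); G. Camacho and J. I. de Vicente, arXiv:2511.08285.

[6] R. F. Werner, Phys. Rev. A **40**, 4277 (1989).

[7] O. Krüger and R. F. Werner, arXiv:quant-ph/0504166, the variants listed under Problem 5.

[8] L. Gurvits and H. Barnum, Phys. Rev. A **66**, 062311 (2002).

[9] Z.-G. Li, M.-J. Zhao, S.-M. Fei, H. Fan and W. M. Liu, Quantum Inf. Comput. **12**, 63 (2012).

[10] B. Leggio, A. Napoli, H. Nakazato and A. Messina, arXiv:1912.01997.

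[11] J. Abellanet-Vidal, G. Müller-Rigat, A. Rico and A. Sanpera, arXiv:2604.02420.

[12] W.-J. Jiang, J.-T. Qiu and X.-D. Yu, arXiv:2609.06617.

[13] P. E. M. F. Mendonça, M. A. Marchiolli and S. R. Hedemann, Phys. Rev. A **95**, 022324 (2017).

[14] S. R. Hedemann, arXiv:1310.7038.

[15] K. Życzkowski, P. Horodecki, A. Sanpera and M. Lewenstein, Phys. Rev. A **58**, 883 (1998); G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002). As in Ref. [13], we normalise so that a Bell state has $N=1$.

[16] R. Hildebrand, Phys. Rev. A **76**, 052325 (2007); N. Johnston and E. Patterson, arXiv:1708.05901.

[17] M. Horodecki and P. Horodecki, Phys. Rev. A **59**, 4206 (1999); N. J. Cerf, C. Adami and R. M. Gingrich, Phys. Rev. A **60**, 898 (1999).

[18] A. Okounkov and A. Vershik, Selecta Math. **2**, 581 (1996), combined with Schur-Weyl duality.
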